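\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathsf B}
\newcommand{\Hil}{\mathsf H}
\newcommand{\kil}{\mathsf k}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\QG}{\mathbb G}
\newcommand{\Cu}{C_0^{\mathrm u}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Dom}{Dom}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{propn}[tw]{Proposition}
\newtheorem{lemma}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\title{Quantum stochastic convolution cocycles\\ without Markov regularity}
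\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconstruction problem for quantum L\'evy processes is studied with no
assumption of norm continuity. Every weak$^*$-continuous convolution semigroup
of states on a regular locally compact quantum group is shown to be the
distribution of a $^*$-homomorphic quantum stochastic convolution cocycle on a
symmetric Fock space. The cocycle is the unique weak solution of a coalgebraic
quantum stochastic differential equation, whose coefficient satisfies the
structure relation on a dense $^*$-subalgebra.

Reconstruction is false for general locally compact quantum groups. A
counterexample is given on a semi-regular bicrossed product built from
$SL_2(\mathbb Q_2)$. It is also false for general unital $C^*$-bialgebras,
whose convolution semigroups generate all spatial Arveson systems.
\end{abstract}

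\section{Introduction}

This paper deals with the question of which quantum L\'evy processes can be
realised on a symmetric Fock space. On an algebraic $^*$-bialgebra they all
can, by the Sch\"urmann Reconstruction Theorem (\cite{Sch}). The thesis of
A.\,Skalski (\cite{Ska}, Section 4.6; see also \cite{LS1}) carries this to
unital $C^*$-bialgebras, for \emph{Markov-regular} processes, that is those
whose distribution is norm continuous in time. Each of these is equivalent to a
$^*$-homomorphic quantum stochastic (QS) convolution cocycle, and the cocycle
solves a coalgebraic QS differential equation. The locally compact case, posed
in Section 4.9 of the thesis, was settled by J.M.\,Lindsay and A.\,Skalski
(\cite{LS2}, Corollary 6.2), still under Markov regularity. Classically this
hypothesis admits only compound Poisson processes, and so excludes Brownian
motion.

Without it, reconstruction is known in special cases. These include compact
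quantum groups (\cite{Sch} and \cite{Ska}, Section 4.8), duals of groups
(\cite{PaS}), and discrete quantum groups, where norm continuity is automatic
(\cite{LS3}). B.\,Tsirelson proved the corresponding statement for classical
Brownian motions in the unitary group of a Hilbert space (\cite{Tsi}). For
\emph{symmetric} semigroups on a locally compact quantum group, A.\,Skalski and
A.\,Viselter found a dense $^*$-subalgebra in the domain of the generating
functional (\cite{SkV}).

\subsection*{Summary}

We assume only weak$^*$ continuity, and no symmetry. The results are as
follows.
\begin{enumerate}
\item On a regular locally compact quantum group every quantum L\'evy process
has a Fock space realisation (Theorem \ref{main}). The class includes all Kac
algebras.
\item On any locally compact quantum group, every Fock space quantum L\'evy
process is the unique weak solution of a coalgebraic QS differential equation
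(Theorem \ref{qsde}).
\item In the first result `regular' cannot be omitted, or even weakened to
`semi-regular' (Theorem \ref{counter}).
\item For unital $C^*$-bialgebras, the setting of \cite{Ska}, Markov regularity
cannot be omitted. Every spatial Arveson system is generated by a convolution
semigroup of states on one of them (Theorem \ref{universal}).
\end{enumerate}

\subsection*{Description of the contents}

Section 2 fixes the terminology. Section 3 reduces the problem to showing that
a process excites the vacuum only finitely often. This criterion belongs to the
random set theory of Tsirelson and V.\,Liebscher (\cite{Tsi}, \cite{Lie}; see
also \cite{BLM}), and we include a proof in the form needed. The plan of
verifying it by means of an associated quantum dynamical semigroup comes from
\cite{Tsi}, where the noise is classical. Section 4 carries the plan out for
quantum noise, through a resolvent estimate for semigroups that preserve the
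compact operators. Section 5 derives the differential equation, Section 6
contains the examples, and Section 7 says what remains open.

\section{Preliminaries}

In this section we collect the definitions and the known facts used later.

\subsection*{General facts and notations}

Scalar products are linear in the second variable,
$\omega_{\eta,\xi}=\la\eta,\cdot\,\xi\ra$ and $\omega_\xi=\omega_{\xi,\xi}$.
The compact operators on $\Hil$ are denoted by $\K(\Hil)$. Throughout, $\B$ is
a multiplier $C^*$-bialgebra, with nondegenerate coproduct
$\Delta:\B\to M(\B\ot\B)$ and counit $\epsilon$. Functionals and nondegenerate
representations are extended strictly to multiplier algebras. We write
$\phi\star\psi=(\phi\ot\psi)\Delta$, and $L_\mu=\mu\star\id$,
$R_\mu=\id\star\mu$ for $\mu\in\B^*$.

A \emph{convolution semigroup of states} is a family of states
$(\lambda_t)_{t\ge0}$ with $\lambda_0=\epsilon$ and
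$\lambda_{s+t}=\lambda_s\star\lambda_t$. It is called \emph{continuous} if
$t\mapsto\lambda_t(a)$ is continuous for each $a\in\B$. Two facts from
\cite{LS3} will be used. First, if states converge weak$^*$ to a state, then
they converge on the multiplier algebra. Second, if $\B$ is unital or comes
from a locally compact quantum group, then continuity at $t=0$ suffices, and
$(L_{\lambda_t})$, $(R_{\lambda_t})$ are $C_0$-semigroups on $\B$.

A \emph{unitary corepresentation} on $\Hil$ is a unitary
$u\in M(\B\ot\K(\Hil))$ with $(\Delta\ot\id)(u)=u_{13}u_{23}$. Put
$\widehat\mu=(\mu\ot\id)(u)$ and $u_{\eta,\xi}=(\id\ot\omega_{\eta,\xi})(u)$.
Then $\mu\mapsto\widehat\mu$ is a unital homomorphism, and
\begin{equation}\label{LR}
R_\mu u_{\eta,\xi}=u_{\eta,\widehat\mu\xi},\qquad
L_\mu u_{\eta,\xi}=u_{\widehat\mu^*\eta,\xi}.
\end{equation}

\subsection*{Locally compact quantum groups}

Let $\QG$ be a locally compact quantum group, with multiplicative unitary $W$
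on $L^2(\QG)\ot L^2(\QG)$. We need the following facts (\cite{KuV},
\cite{Kus}).
\begin{enumerate}
\item[(Q1)] The universal algebra $\B=\Cu(\QG)$ is a multiplier
$C^*$-bialgebra. It has a unitary corepresentation $\mathbb W$ on $L^2(\QG)$,
which the reducing morphism maps to $W$.
\item[(Q2)] The coefficients $\mathbb W_{\eta,\xi}$ form a subspace $\C$ of
$\B$, and $\C_0:=\C\cap\C^*$ is dense in $\B$. In particular
$\mu\mapsto\widehat\mu$ is injective.
\item[(Q3)] $L^1(\QG)$ is an ideal in $(\B^*,\star)$.
\end{enumerate}
By \eqref{LR}, $\C_0$ is invariant under all $L_\mu$ and $R_\mu$. The quantum
group is \emph{regular} if the closed linear span of the operators
\begin{equation}\label{reg}
c(\eta,\xi)=(\la\eta|\ot I)\,W\,(I\ot|\xi\ra),\qquad \eta,\xi\in L^2(\QG),
\end{equation}
equals $\K(L^2(\QG))$, and \emph{semi-regular} if it contains
$\K(L^2(\QG))$. Kac algebras, and compact and discrete quantum groups, are
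regular (\cite{BaS}).

\subsection*{Processes}

By a \emph{product system with unit} we mean Hilbert spaces $(E_t)_{t\ge0}$,
with $E_0=\mathbb C$ and associative identifications $E_s\ot E_t=E_{s+t}$,
together with unit vectors $\Omega=\Omega_t\in E_t$ such that
$\Omega_s\ot\Omega_t=\Omega_{s+t}$. Measurability is not assumed. Let $\cH$ be
the inductive limit of the $E_t$ under $x\mapsto x\ot\Omega$. Then
$\cH=E_t\ot\cH$, and the \emph{shifts} $S_tx=\Omega_t\ot x$ form a semigroup of
isometries on $\cH$.

\begin{deft}
A \emph{quantum L\'evy process} on $\B$ over $(E,\Omega)$ is a family of
nondegenerate representations $j_t:\B\to B(E_t)$, with $j_0=\epsilon$ and
$j_{s+t}=j_s\star j_t$, whose \emph{distribution}
$\lambda_t=\omega_\Omega\circ j_t$ is continuous.
\end{deft}

For $s\le t$ let $j_{s,t}(a)$ be $j_{t-s}(a)$ acting on the middle factor of
$\cH=E_s\ot E_{t-s}\ot\cH$. We identify $j_t$ with $j_{0,t}$.

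The symmetric Fock spaces $\F_t$ over $L^2([0,t);\kil)$, with their vacuum
vectors, form a product system with unit. Here $\cH$ is the Fock space $\F$
over $L^2(\mathbb R_+;\kil)$. A process $l$ over this system is a \emph{Fock
space quantum L\'evy process}. Its defining identity is the convolution cocycle
relation $l_{s+t}=l_s\star(\sigma_s\circ l_t)$ of \cite{Ska}, where $\sigma$ is
the CCR flow. Weak quantum L\'evy processes in the sense of \cite{Ska} and
\cite{LS2} are equivalent exactly when their distributions agree. The problem
is therefore to decide which continuous convolution semigroups of states are
distributions of Fock space processes.

\section{The product system of a convolution semigroup}

In this section we attach a minimal process to each semigroup and determine
when it lives on a Fock space. The construction is the usual inductive limit
over partitions (cf.\ \cite{Sch}, \cite{BhS}).

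\begin{lemma}\label{minimal}
Let $\lambda$ be a continuous convolution semigroup of states on $\B$. There is
a process $(E,\Omega,j)$ with distribution $\lambda$ and the following
properties.
\begin{enumerate}
\item[(a)] The vectors $j_{d_1}(a_1)\Omega\ot\cdots\ot j_{d_n}(a_n)\Omega$,
with $d_1+\dots+d_n=t$ and $a_i\in\B$, are total in $E_t$.
\item[(b)] For any process $(E',\Omega',j')$ with distribution $\lambda$ there
are isometries $V_t:E_t\to E'_t$ such that $V_{s+t}=V_s\ot V_t$,
$V_t\Omega=\Omega'$ and $V_tj_t(\cdot)=j'_t(\cdot)V_t$.
\item[(c)] The maps $t\mapsto S_t$ and $t\mapsto j_t(a)$ are strongly
continuous on $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\pi_t,\Hil_t,\xi_t)$ be the GNS triple of $\lambda_t$. The formula
\[
\pi_{s+t}(a)\xi_{s+t}\longmapsto(\pi_s\star\pi_t)(a)(\xi_s\ot\xi_t)
\]
defines an isometry. It intertwines $\pi_{s+t}$ with $\pi_s\star\pi_t$ and maps
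$\xi_{s+t}$ to $\xi_s\ot\xi_t$. To a partition of $[0,t]$ into cells of lengths
$d_1,\dots,d_n$ assign the space $\Hil_{d_1}\ot\cdots\ot\Hil_{d_n}$, the
representation $\pi_{d_1}\star\cdots\star\pi_{d_n}$ and the vector
$\xi_{d_1}\ot\cdots\ot\xi_{d_n}$. By coassociativity these form an inductive
system under refinement. Let $(E_t,j_t,\Omega_t)$ be its limit.

Partitions of $[0,s+t]$ containing $s$ are cofinal. This gives
$E_{s+t}=E_s\ot E_t$ and $j_{s+t}=j_s\star j_t$, and (a) holds by construction.
For (b), take tensor products of the isometries
$\pi_d(a)\xi_d\mapsto j'_d(a)\Omega'$; they are compatible with refinement.

For (c), consider
$\la\Omega,j_{s_1,t_1}(a_1)\cdots j_{s_m,t_m}(a_m)\Omega\ra$ as a function of
the $2m$ time parameters. On each of the finitely many closed regions where
their order is fixed, it equals $(\lambda_{d_1}\ot\cdots\ot\lambda_{d_n})(y)$.
Here the $d_i\ge0$ are the consecutive gaps and $y$ is a fixed element of
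$M(\B^{\ot n})$. So the function is continuous. The vectors
$j_{s_1,t_1}(a_1)\cdots j_{s_m,t_m}(a_m)\Omega$ are total in $\cH$, and $S_t$
translates their parameters by $t$. Hence $S_t$ and $j_t(a)$ are weakly
continuous in $t$. Strong continuity follows because $S_t$ is isometric and
$j_t$ is $^*$-homomorphic.
\end{proof}

We call $(E,\Omega,j)$ the \emph{minimal process} of $\lambda$.

Consider any product system with unit, and a partition $\alpha$ of $[0,t]$.
Write $E_t=E_{d_1}\ot\cdots\ot E_{d_n}$ accordingly, and let $Q_i$ be the
projection $I-|\Omega\ra\la\Omega|$ in the $i$th factor. The operator
\[
N_\alpha=Q_1+\dots+Q_n
\]
counts the \emph{excited} cells. The $N_\alpha$ commute with each other and
increase under refinement. So the projections $1_{[0,n]}(N_\alpha)$ decrease to
a projection $\Pi_n$. A vector $x\in E_t$ is called \emph{finite} if
$\Pi_nx\to x$, that is if
\[
\lim_{n\to\infty}\ \sup_\alpha\|1_{[n,\infty)}(N_\alpha)x\|=0 .
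\]
Finite vectors form a closed subspace. Partitions containing $s$ show that the
tensor product of finite vectors of $E_s$ and $E_t$ is finite.

\begin{propn}\label{criterion}
Let $(E,\Omega,j)$ be the minimal process of $\lambda$. Then the following are
equivalent:
\begin{enumerate}
\item[(i)] $\lambda$ is the distribution of a Fock space quantum L\'evy
process;
\item[(ii)] $j_t(a)\Omega$ is finite for all $t\ge0$ and $a\in\B$;
\item[(iii)] every vector of every $E_t$ is finite;
\item[(iv)] $(E,\Omega)$ is isomorphic to a Fock system with its vacuum unit.
\end{enumerate}
\end{propn}

\begin{proof}
(i)$\Rightarrow$(ii). In Fock space $N_\alpha$ counts the cells containing a
particle. It increases to the number operator, so all vectors are finite. The
isometries of Lemma \ref{minimal}(b) intertwine the operators $N_\alpha$ of the
two systems.

(ii)$\Rightarrow$(iii) follows from Lemma \ref{minimal}(a), and
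(iv)$\Rightarrow$(i) is clear.

(iii)$\Rightarrow$(iv). The $\Pi_n$ are the spectral resolution of a
selfadjoint operator $N_t$ on $E_t$ with spectrum in $\mathbb N_0$, and
$1_{\{n\}}(N_\alpha)\to1_{\{n\}}(N_t)$ strongly. Moreover
\[
N_{s+t}=N_s\ot I+I\ot N_t,\qquad \operatorname{Ker}N_t=\mathbb C\Omega .
\]
Let $K_t$ be the eigenspace of $N_t$ for the eigenvalue $1$. Then
$K_{s+t}=K_s\oplus S_sK_t$ inside $\cH$. On the closure $K$ of
$\bigcup_tK_t$, the shifts form a strongly continuous semigroup of isometries
with $K\ominus S_tK=K_t$, and hence $\bigcap_tS_tK=\{0\}$. By Cooper's theorem
(\cite{Coo}) such a semigroup is the right shift on some
$L^2(\mathbb R_+;\kil)$. Under this identification $K_t=L^2([0,t);\kil)$.

We have $N_\alpha=\sum_i\min(N_{d_i},1)$, with $N_{d_i}$ acting in the $i$th
factor. Therefore the subspace on which $N_t=N_\alpha$ is
\[
E^\alpha=(\mathbb C\Omega\oplus K_{d_1})\ot\cdots\ot
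(\mathbb C\Omega\oplus K_{d_n}).
\]
The projection onto it is $\sum_n1_{\{n\}}(N_t)1_{\{n\}}(N_\alpha)$, which
tends strongly to $I$. So the $E^\alpha$ increase to a dense subspace of $E_t$.
The same description applies to the Fock system with noise space $\kil$. The
evident unitaries $E^\alpha\to\F^\alpha$ are compatible with refinement and
with concatenation of partitions. They extend to the required isomorphism.
\end{proof}

By Lemma \ref{minimal}(c), the cocycle so obtained is strongly continuous in
$t$, and $\kil$ is separable whenever $\B$ is.

\section{Reconstruction}

In this section the criterion is verified for regular quantum groups. Fix a
process $(E,\Omega,j)$ with distribution $\lambda$, and a unitary
corepresentation $u$ on $\Hil$. Put $U_t=(j_t\ot\id)(u)$, and define isometries
\[
X_t:\Hil\to E_t\ot\Hil,\qquad X_t\xi=U_t^*(\Omega\ot\xi).
\]
Since $U_{s+t}=(U_s)_{13}(U_t)_{23}$, we have $X_{s+t}=(I\ot X_t)X_s$. Fix
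$h>0$ and write $\Psi_y(x)=X_h^*(y\ot x)X_h$ for $y\in B(E_h)$ and
$x\in B(\Hil)$. Iteration gives
\begin{equation}\label{iter}
X_{mh}^*(y_1\ot\cdots\ot y_m\ot I)X_{mh}
=\Psi_{y_1}\circ\cdots\circ\Psi_{y_m}(I).
\end{equation}
Three choices of $y$ matter, namely $I$, $|\Omega\ra\la\Omega|$ and
$I-|\Omega\ra\la\Omega|$. They give the completely positive contractions
\[
T_h=\Theta_{\lambda_h},\qquad T^0_h(x)=C_h^*xC_h,\qquad \Phi_h=T_h-T^0_h,
\]
where $C_h=\widehat\lambda_h^{\,*}$ and
\[
\Theta_\mu(x)=(\mu\ot\id)\big(u(1\ot x)u^*\big),\qquad\mu\in\B^*.
\]
Note that $\Theta_{\mu\star\nu}=\Theta_\mu\Theta_\nu$, that each $T_t$ is
normal and unital, and that $(C_t)$ is a $C_0$-semigroup of contractions.

\begin{deft}
The corepresentation $u$ is \emph{Feller} if
$\Theta_\mu(\K(\Hil))\subset\K(\Hil)$ for all $\mu\in\B^*$.
\end{deft}

\begin{propn}\label{estimate}
If $u$ is Feller then, for all $t>0$ and $\xi\in\Hil$,
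\[
\lim_{n\to\infty}\ \sup_\alpha
\big\|\big(1_{[n,\infty)}(N_\alpha)\ot I\big)X_t\xi\big\|=0 .
\]
\end{propn}

\begin{proof}
Let $\|\xi\|=1$ and $\theta>0$. We begin with two operators that do not depend
on the partition.

The semigroup $(T_s)$ is weakly continuous on $\K(\Hil)$, hence strongly
continuous there. For a finite rank projection $p$ the operator
\[
\kappa=\int_0^\infty e^{-s}T_s(p)\,ds
\]
is therefore compact, and $0\le\kappa\le I$. Put $y=I-\kappa$. By normality of
the $T_s$ and Dini's theorem, $p$ may be chosen so that
$\la\xi,y\xi\ra\le\theta$. For every $h>0$,
\begin{equation}\label{excessive}
e^{-h}T_h(y)=\int_h^\infty e^{-s}T_s(I-p)\,ds\le y .
\end{equation}
The positive operator $r=\int_0^\infty e^{-s}C_s^*C_s\,ds$ is injective, since
$C_s\to I$ strongly as $s\to0$. Thus $q=1_{[0,b]}(r)$ tends strongly to $0$ as
$b\to0$. As $\kappa$ is compact, we may fix $b>0$ with
$2\|q\kappa q\|\le\theta$. With $M=2/b$,
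\begin{equation}\label{compact}
\kappa\le2q\kappa q+2(I-q)\kappa(I-q)\le\theta I+Mr .
\end{equation}

Now let $\alpha_m$ be the partition of $[0,t]$ into $m$ cells of length
$h=t/m$. Put $\beta=e^{-h}$ and define the positive map
\[
J=\sum_{k\ge0}(\beta T^0_h)^k\circ\beta\Phi_h .
\]
By \eqref{excessive}, $\beta\Phi_h(y)\le y-\beta T_h^0(y)$. The series
telescopes, so $J(y)\le y$. Likewise
$\beta\Phi_h(I)=(I-\beta T^0_h(I))-(1-\beta)I$. Since $C_s^*C_s$ decreases in
$s$, this gives
\[
I-J(I)=(1-\beta)\sum_{k\ge0}\beta^kC_{kh}^*C_{kh}\ge r .
\]
Together with \eqref{compact}, we obtain
$I\le y+\theta I+M(I-J(I))$. Applying $J^k$,
\[
J^k(I)\le y+\theta I+M\big(J^k(I)-J^{k+1}(I)\big).
\]
The sequence $J^k(I)$ decreases. Summing over $0\le k<n$ yields
\begin{equation}\label{Jn}
J^n(I)\le y+(\theta+M/n)I .
\end{equation}

Decompose the projection $1_{[n,\infty)}(N_{\alpha_m})$ according to the
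positions of the first $n$ excited cells. By \eqref{iter},
\begin{align*}
X_t^*\big(1_{[n,\infty)}(N_{\alpha_m})\ot I\big)X_t
&=\sum_{\substack{k_1,\dots,k_n\ge1\\ k_1+\dots+k_n\le m}}
(T^0_h)^{k_1-1}\Phi_h\cdots(T^0_h)^{k_n-1}\Phi_h(I)\\
&\le e^tJ^n(I),
\end{align*}
because $\beta^{k_1+\dots+k_n}\ge e^{-t}$ in each term. By \eqref{Jn},
\[
\big\|\big(1_{[n,\infty)}(N_{\alpha_m})\ot I\big)X_t\xi\big\|^2
\le e^t(2\theta+M/n)\qquad\text{for all }m,n .
\]

Finally let $\alpha$ be any partition. For large $m$ each cell of $\alpha_m$
overlaps at most two cells of $\alpha$, and then $N_\alpha\le2N_{\alpha_m}$.
These operators commute, so
$1_{[2n,\infty)}(N_\alpha)\le1_{[n,\infty)}(N_{\alpha_m})$. The result follows,
as $\theta$ was arbitrary.
\end{proof}

\begin{tw}\label{feller}
Suppose that the only $\mu\in\B^*$ with $(\mu\ot\id)(u)=0$ for every Feller
corepresentation $u$ is $\mu=0$. Then every continuous convolution semigroup of
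states on $\B$ is the distribution of a Fock space quantum L\'evy process.
\end{tw}

\begin{proof}
Take the minimal process. Let $x\in E_t$ be orthogonal to all finite vectors,
and put $\mu=\la\Omega,j_t(\cdot)x\ra$. For a Feller corepresentation $u$,
Proposition \ref{estimate} shows that $(I\ot\la\eta|)X_t\xi$ is finite. Hence
\[
\la\xi,(\mu\ot\id)(u)\eta\ra=\la X_t\xi,x\ot\eta\ra=0,\qquad\xi,\eta\in\Hil .
\]
So $\mu=0$, that is $x\perp j_t(\B)\Omega$. This is condition (ii) of
Proposition \ref{criterion}.
\end{proof}

We come to the main result. The link between regularity and invariance of the
compact operators, used in its proof, is known (cf.\ \cite{HNR}).

\begin{tw}\label{main}
Let $\QG$ be a regular locally compact quantum group. Every continuous
convolution semigroup of states on $\Cu(\QG)$ is the distribution of a Fock
space quantum L\'evy process. Consequently every weak quantum L\'evy process on
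$\Cu(\QG)$ is equivalent to a Fock space one.
\end{tw}

\begin{proof}
By (Q2) and Theorem \ref{feller} it is enough to show that $\mathbb W$ is
Feller. Write $\K=\K(L^2(\QG))$. In the notation \eqref{reg},
\[
\Theta_{\omega_{\eta,\eta'}}(|\xi\ra\la\xi'|)=c(\eta,\xi)\,c(\eta',\xi')^* .
\]
By regularity, the operators $\Theta_\omega(x)$ with $\omega\in L^1(\QG)$ and
$x\in\K$ lie in $\K$ and span a dense subspace of it. For any
$\mu\in\Cu(\QG)^*$ we have $\mu\star\omega\in L^1(\QG)$ by (Q3). So
$\Theta_\mu(\Theta_\omega(x))=\Theta_{\mu\star\omega}(x)\in\K$, and hence
$\Theta_\mu(\K)\subset\K$.
\end{proof}

\section{Coalgebraic QS differential equations}

In this section $\QG$ is an arbitrary locally compact quantum group,
$\B=\Cu(\QG)$, $u=\mathbb W$ and $\Hil=L^2(\QG)$. We fix a Fock space quantum
L\'evy process $l$, with distribution $\lambda$ and noise space $\kil$, and
construct its stochastic generator.

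Write $\ve(f)$ for exponential vectors, and $\iota_hx$ for the one-particle
vector $x_{[0,h)}\in\F_h$, so that $\|\iota_hx\|=\sqrt h\,\|x\|$. Let $Z$ be
the generator of $(\widehat\lambda_t)$, and let $\rho$ be the state
$\int_0^\infty e^{-t}\lambda_t\,dt$. Then $\widehat\rho=(I-Z)^{-1}$. The
unitaries $U_t=(l_t\ot\id)(u)$ on $\F\ot\Hil$ satisfy
$U_{s+t}=U_s\,\sigma_s(U_t)$, and
\begin{equation}\label{holder}
\|(U_t-I)(\Omega\ot\xi)\|^2
=2\operatorname{Re}\la\xi,\xi-\widehat\lambda_t\xi\ra .
\end{equation}
The right side tends to $0$ with $t$, and is $O(t)$ if $\xi\in\Dom Z$. The same
holds for $U_t^*$ and $Z^*$. Also $\ve(f_{[t,t+h)})\to\Omega$ as $h\to0$,
uniformly in $t$. It follows that $U_t$, and hence each $l_t(a)$, is strongly
continuous in $t$.

Call $a\in\B$ \emph{differentiable} if there are $\gamma(a)\in\mathbb C$ and
$\delta(a)\in\kil$ such that, as $h\to0$,
\begin{equation}\label{diff}
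\lambda_h(a)=\epsilon(a)+h\gamma(a)+o(h),\qquad
l_h(a)\Omega=\epsilon(a)\Omega+\iota_h\delta(a)+o(\sqrt h).
\end{equation}
The first lemma adapts a martingale argument familiar for operator cocycles
(cf.\ \cite{AJL}, \cite{Fag}).

\begin{lemma}\label{creation}
Every element of $R_\rho\C$ is differentiable.
\end{lemma}

\begin{proof}
By \eqref{LR} such an element is $u_{\eta,\xi}$ with $\xi\in\Dom Z$, so the
first expansion holds. Put
\[
M_t=(U_t-I)(\Omega\ot\xi)-\int_0^tU_r(\Omega\ot Z\xi)\,dr\in\F_t\ot\Hil .
\]
Its vacuum component vanishes, and $M_{s+t}=M_s+U_sS_sM_t$.

Splitting off the latest particle identifies $\F\ominus\mathbb C\Omega$ with
$\int^\oplus\F_r\ot\kil\,dr$. In this picture there is a locally square
integrable function $m$, with $m(r)\in\F_r\ot\kil\ot\Hil$, such that $M_t$ is
the restriction of $m$ to $[0,t)$. For each $s$ it satisfies
$m(s+r)=U_sS_sm(r)$ for almost all $r$.

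Put $z(r)=U_r^*m(r)\in\F_r\ot\kil\ot\Hil$. Then $z(s+r)=S_sz(r)$ for almost all
$r$. Thus, for almost all $r$, the vector $z(r)$ has no particles in $[0,s)$
for any rational $s<r$. So it lies in $\Omega\ot\kil\ot\Hil$. Now
$z(s+r)=z(r)$ almost everywhere for each $s$, so $z$ is almost everywhere a
constant $\Omega\ot\zeta$. Therefore
\[
\|M_h-(\iota_h\ot I)\zeta\|^2=\int_0^h\|(U_r-I)(\Omega\ot\zeta)\|^2\,dr=o(h).
\]
Since $(U_h-I)(\Omega\ot\xi)=M_h+O(h)$, applying $I\ot\la\eta|$ gives the
second expansion.
\end{proof}

The next lemma uses the antipode, through the density of $\C\cap\C^*$.

\begin{lemma}\label{scatter}
There is a $^*$-homomorphism $\pi:\B\to B(\kil)$ such that
\[
l_h(a)\iota_hx=\iota_h\pi(a)x+o(\sqrt h),\qquad a\in\B,\ x\in\kil .
\]
\end{lemma}

\begin{proof}
The subspace $L_\rho R_\rho\C_0$ is selfadjoint. It is dense, because $L_\rho$
and $R_\rho$ are resolvents of $C_0$-semigroups. Fix $a$ in it. By \eqref{LR}
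we can write both $a=u_{\eta,\xi}$ with $\xi\in\Dom Z$, and
$a=(\id\ot\omega_{\eta',\xi'})(u^*)$ with $\xi'\in\Dom Z^*$. Use
$U_{s+t}=(U_s)_{13}(U_t)_{23}$ with the first form, and its adjoint with the
second. By \eqref{holder} there is a constant $C$ such that
\begin{align*}
\|l_{s+t}(a)(y\ot\Omega_t)-l_s(a)y\ot\Omega_t\|&\le C\sqrt t\,\|y\|,
&&y\in\F_s,\\
\|l_{s+t}(a)(\Omega_s\ot y)-\Omega_s\ot l_t(a)y\|&\le C\sqrt s\,\|y\|,
&&y\in\F_t,
\end{align*}
and the same bounds hold for $a^*$.

Let $\|x\|=1$, and let $w_t$ be the component of $l_t(a)\iota_tx$ orthogonal to
$\Omega$. The first bound for $a^*$, with $s=0$, gives
$\|l_t(a)\iota_tx-w_t\|\le Ct$. Since
$\iota_{s+t}x=\iota_sx\ot\Omega+\Omega\ot\iota_tx$, the two bounds for $a$ give
\begin{equation}\label{additive}
\|w_{s+t}-w_s-S_sw_t\|\le2C\sqrt{st}\le C(s+t).
\end{equation}

Fix $t$. For $h=2^{-n}t$ and $y\in\F_h\ominus\mathbb C\Omega$ put
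$D_ny=\sum_{0\le i<2^n}S_{ih}y$. The summands are orthogonal, so
$\|D_ny\|=2^{n/2}\|y\|$. Also $D_{n+1}w_{h/2}=D_n(w_{h/2}+S_{h/2}w_{h/2})$. By
\eqref{additive}, consecutive terms of the sequence $D_nw_{2^{-n}t}$ differ by
at most $C2^{-n/2}t$. It therefore has a limit $w_t^\infty$, with
$\|w_t^\infty-w_t\|\le4Ct$.

The ranges of the $D_n$ are closed and decreasing, so $w^\infty_t$ lies in all
of them. Hence $N_\alpha w_t^\infty=w_t^\infty$ for all dyadic partitions
$\alpha$, and $w_t^\infty$ is a one-particle vector. As a function on $[0,t)$
it has all the periods $2^{-n}t$, so it is constant. Write
$w_t^\infty=\iota_tz_t$. By construction $z_{t/2}=z_t$, and \eqref{additive}
gives
\[
s\|z_{s+t}-z_s\|^2+t\|z_{s+t}-z_t\|^2\le\big(9C(s+t)\big)^2 .
\]
Replace $s,t$ by $2^{-n}s,2^{-n}t$ and let $n\to\infty$. This shows that $z_t$
is independent of $t$, and so $l_t(a)\iota_tx=\iota_tz+O(t)$.

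The maps $a\mapsto h^{-1}\iota_h^*l_h(a)\iota_h$ are $^*$-preserving
contractions. By density they converge strongly, for every $a\in\B$, to a limit
$\pi(a)$ for which the stated expansion holds. Applying the expansion twice
shows that $\pi$ is multiplicative.
\end{proof}

Let $\A$ be the set of $a\in\B$ such that $a$ and $a^*$ are differentiable, and
let
\[
\D=\{a\in\B:\ L_\mu a\in\A\text{ for all }\mu\in\B^*\}\subset\A .
\]
Put $\widehat\kil=\mathbb C\oplus\kil$ and $\widehat c=\binom1c$, and let
$\Delta^{QS}$ be the projection of $\widehat\kil$ onto $\kil$. Define
$\varphi:\A\to B(\widehat\kil)$ by
\[
\varphi(a)=\begin{bmatrix}\gamma(a)&\la\delta(a^*)|\\
|\delta(a)\ra&\pi(a)-\epsilon(a)I\end{bmatrix}.
\]

\begin{tw}\label{qsde}
Let $l$ be a Fock space quantum L\'evy process on $\Cu(\QG)$, for a locally
compact quantum group $\QG$. Then the following hold.
\begin{enumerate}
\item[(a)] $\D$ is dense, $\A$ is a dense $^*$-subalgebra, and for $a,b\in\A$
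\[
\varphi(a^*b)=\varphi(a)^*\epsilon(b)+\overline{\epsilon(a)}\varphi(b)
+\varphi(a)^*\Delta^{QS}\varphi(b).
\]
\item[(b)] The process $l$ weakly satisfies
$dl_t=l_t\star\varphi\,d\Lambda_t$, $l_0=\epsilon(\cdot)I$, on $\D$. That is,
for right continuous step functions $f,g$ and $a\in\D$, the functionals
$\mu_t=\omega_{\ve(f),\ve(g)}\circ l_t$ satisfy
\begin{equation}\label{weak}
\mu_t(a)=\epsilon(a)\la\ve(f),\ve(g)\ra+
\int_0^t\big\la\widehat{f(s)},\varphi(L_{\mu_s}a)\widehat{g(s)}\big\ra\,ds .
\end{equation}
\item[(c)] If $l'_t:\B\to B(\F)$ are linear maps, with norms locally bounded in
$t$, which satisfy the same equation, then $l'=l$.
\end{enumerate}
\end{tw}

\begin{proof}
(a) The space $R_\rho\C_0$ is dense, selfadjoint and invariant under all
$L_\mu$. By Lemma \ref{creation} it is contained in $\D$. Let $a,b\in\A$. By
\eqref{diff} and Lemma \ref{scatter},
\[
l_h(ab)\Omega=\epsilon(ab)\Omega+
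\iota_h\big(\delta(a)\epsilon(b)+\pi(a)\delta(b)\big)+o(\sqrt h),
\]
and
\[
\lambda_h\big((a-\epsilon(a)1)^*(b-\epsilon(b)1)\big)
=h\la\delta(a),\delta(b)\ra+o(h).
\]
So $\A$ is a $^*$-algebra. These two formulae and the multiplicativity of $\pi$
give the structure relation, entry by entry.

(b) For $c,d\in\kil$ put
$\nu^{c,d}_h=e^{-h\la c,d\ra}\,\omega_{\ve(c_{[0,h)}),\ve(d_{[0,h)})}\circ l_h$.
We have $\ve(c_{[0,h)})=\Omega+\iota_hc+O(h)$. For $a\in\A$, the operator
$l_h(a)-\epsilon(a)I$ and its adjoint map such vectors to vectors of norm
$O(\sqrt h)$. Thus the $O(h)$ remainders contribute only $O(h^{3/2})$, and
\begin{equation}\label{assoc}
\nu_h^{c,d}(a)=\epsilon(a)+h\la\widehat c,\varphi(a)\widehat d\ra+o(h),
\qquad a\in\A .
\end{equation}
With $c=f(t)$ and $d=g(t)$, the cocycle relation gives
$\mu_{t+h}=\mu_t\star\nu_h^{c,d}$ for small $h$. So for $a\in\D$ the continuous
function $t\mapsto\mu_t(a)$ has the integrand of \eqref{weak} as its right
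derivative. By \eqref{assoc} and the Uniform Boundedness Principle,
$\|R_{\nu^{c,d}_h}a-a\|=O(h)$. The right derivative is therefore bounded, and
\eqref{weak} follows.

(c) Let $\mathcal W_t\in B(\F_t)$ be the Weyl operator of $c_{[0,t)}$. Then
$l^c_t=\mathcal W_t^*l_t(\cdot)\mathcal W_t$ is a Fock space quantum L\'evy
process with distribution $\nu^{c,c}$. Since
$\mathcal W_h^*\iota_hx=\iota_hx+O(h)$, for $a\in\A$ we have
\[
l_h^c(a)\Omega=\epsilon(a)\Omega+
\iota_h\big(\delta(a)+\pi(a)c-\epsilon(a)c\big)+o(\sqrt h).
\]
With \eqref{assoc}, this shows that $\A$ is contained in the corresponding
algebra for $l^c$. The two algebras are equal, because $l=(l^c)^{-c}$. So $l$
and $l^c$ have the same space $\D$.

Let $\mathcal L_c$ be the generator of $(R_{\nu^{c,c}_t})$. By the proof of
(a), applied to $l^c$, the space $\D$ contains $(I-\mathcal L_c)^{-1}\C_0$,
which is a core for $\mathcal L_c$. For $a$ in this core and $\mu\in\B^*$,
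\eqref{assoc} gives
$\la\widehat c,\varphi(L_\mu a)\widehat c\ra=\mu(\mathcal L_ca)$.

Now put $\mu'_t=\omega_{\ve(f)}\circ l'_t$, and suppose that $f=c$ on $[s,t)$.
The equation says that $\frac d{dr}\mu'_r(a)=\mu'_r(\mathcal L_ca)$ on this
interval, for $a$ in the core. By local boundedness the same holds on
$\Dom\mathcal L_c$. Hence $r\mapsto\mu'_r(R_{\nu^{c,c}_{t-r}}a)$ is constant
there, and $\mu'_t=\mu'_s\star\nu^{c,c}_{t-s}$. It follows that
$\omega_{\ve(f)}\circ l'_t=\omega_{\ve(f)}\circ l_t$ for all $f$ and $t$.
Finally, $\la\ve(f),x\ve(g)\ra$ is antiholomorphic in $f$ and holomorphic in
$g$. So its diagonal values determine the bounded operator $x$.
\end{proof}

\begin{cor}
Let $\QG$ be regular. Every continuous convolution semigroup of states on
$\Cu(\QG)$ is the distribution of a $^*$-homomorphic QS convolution cocycle
governed by a coalgebraic QS differential equation. In particular, the domain
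of its generating functional contains a dense $^*$-subalgebra.
\end{cor}

For regular quantum groups, the last statement removes the symmetry assumption
from the corresponding result of \cite{SkV}.

\section{Examples}

In this section we show how reconstruction can fail, first for a quantum group
and then for unital $C^*$-bialgebras.

\subsection*{Bicrossed products}

We recall the construction of \cite{VaV}, in the form used in \cite{BSV}. Let
$G$ be a second countable unimodular locally compact group. Let $G_1,G_2$ be
closed subgroups such that $G_1\cap G_2=\{e\}$ and $G\setminus G_1G_2$ is null.
Write $x=p_1(x)p_2(x)$, with $p_i(x)\in G_i$, for $x\in G_1G_2$. Then
\begin{equation}\label{W}
(W\xi)(x,y)=\xi\big(x\,p_1(p_2(x)^{-1}y),\ p_2(x)^{-1}y\big),
\qquad\xi\in L^2(G\times G),
\end{equation}
is the multiplicative unitary of a locally compact quantum group $\QG$. By
\cite{BSV}, $\QG$ is semi-regular exactly when multiplication is a
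homeomorphism of $G_1\times G_2$ onto an open subset of $G$, and regular
exactly when this subset is $G$. Moreover $\Cu(\QG)$ is the full crossed
product $C_0(G_1\backslash G)\rtimes G_1$.

Take $G=SL_2(\mathbb Q_2)$. Let $G_1$ be the lower triangular unipotent
subgroup and $G_2$ the upper triangular subgroup. Then
$G_1G_2=\{y:y_{11}\ne0\}$, so $\QG$ is semi-regular and not regular. For
$m\ge1$ consider the compact open subgroup
\[
\Gamma_m=\big\{y\in G:\ y_{11},y_{22}\in1+2^m\mathbb Z_2,\
y_{12}\in2^{2m}\mathbb Z_2,\ y_{21}\in2^{-m}\mathbb Z_2\big\}.
\]
It factorises as $(\Gamma_m\cap G_1)V_m$, where $V_m=\Gamma_m\cap G_2$. The
groups $V_m$ decrease to $\{e\}$, and the groups $\Gamma_m\cap G_1$ increase to
$G_1$. Let $\omega_m\in L^1(\QG)$ be the vector state of the normalised
indicator function of $\Gamma_m$. Put $q_0=0$, $q_m=2^{m^2}$ for $m\ge1$, and
\begin{equation}\label{example}
\lambda_t=\sum_{m\ge1}c_m(t)\,\omega_m,\qquad
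c_m(t)=e^{-tq_{m-1}}-e^{-tq_m},\qquad t>0 .
\end{equation}

For almost all $y\in G$, let $v(y)\in\mathbb Z$ be the $2$-adic valuation of
$y_{11}/y_{21}$. Define the \emph{level}
$\ell(y)=\max\{0,\lfloor v(y)/2\rfloor\}$. Each level set has positive measure.
A bounded function $f$ on $\mathbb N_0$ is identified with the operator of
multiplication by $f\circ\ell$ on $L^2(G)$, and we write
\[
\bar f_m=\sum_{k\ge0}\tfrac34\,4^{-k}f(m+k).
\]
The notation of Section 4 is used with $u=\mathbb W$.

\begin{lemma}\label{chain}
Formula \eqref{example}, with $\lambda_0=\epsilon$, defines a continuous
convolution semigroup of states on $\Cu(\QG)$. For bounded $f\ge0$ on
$\mathbb N_0$, the operator $T_h(f)$ is the function
\[
T_h(f)(n)=e^{-hq_n}f(n)+\sum_{m=1}^nc_m(h)\bar f_m ,
\]
and $T^0_h(f)$ is dominated by the function $n\mapsto e^{-hq_n}f(n)$.
\end{lemma}

\begin{proof}
The map $p_2$ carries normalised Haar measure on $\Gamma_m$ to that on $V_m$.
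For $x\in\Gamma_m$, the element $x\,p_1(p_2(x)^{-1}y)$ lies in $\Gamma_m$
exactly when $y\in\Gamma_mG_2$. Up to a null set, $\Gamma_mG_2=\{v\le m\}$. By
\eqref{W}, the operator $P_m=\widehat\omega_m$ is therefore
\[
(P_m\zeta)(y)=1_{\{v\le m\}}(y)\int_{V_m}\zeta(b^{-1}y)\,db .
\]
This is the projection onto the left $V_m$-invariant functions supported in
$\Gamma_mG_2$. So $P_m\uparrow I$. With $P_0=0$,
\[
\widehat\lambda_t=\sum_{m\ge1}c_m(t)P_m
=\sum_{m\ge1}e^{-tq_{m-1}}(P_m-P_{m-1}),
\]
which is a selfadjoint $C_0$-semigroup. The first claim follows from (Q2).

If $F$ is a multiplication operator, then $W(I\ot F)W^*$ is multiplication by
$F(p_2(x)^{-1}y)$. Hence $\Theta_{\omega_m}(F)(y)=\int_{V_m}F(by)\,db$. Left
multiplication by
$\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)\in V_m$ changes
$s=y_{11}/y_{21}$ to $a^2s+ab$. Under Haar measure $a$ is a unit, and $b$ is
independent of $a$ and uniform on $2^{2m}\mathbb Z_2$. If $v(y)<2m$, the
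valuation is unchanged. Otherwise $a^2s+ab$ is uniform on $2^{2m}\mathbb Z_2$.
Thus $\Theta_{\omega_m}(f)(n)$ equals $f(n)$ for $n<m$, and $\bar f_m$ for
$n\ge m$. Summing over $m$ gives the formula for $T_h$.

The function $(f\circ\ell)1_{\{v\le m\}}$ is $V_m$-invariant. So $f$ commutes
with each $P_m$, and hence with $C_h$. Also $P_m\le1_{\{\ell<m\}}$, so
$C_h^2\le C_h\le e^{-hq_\ell}$. Therefore
$T_h^0(f)=f^{1/2}C_h^2f^{1/2}\le e^{-hq_\ell}f$.
\end{proof}

The idea is now that the level performs a Markov chain which reaches infinity
in finite time, and each of its moves excites the vacuum.

\begin{tw}\label{counter}
The semigroup \eqref{example}, on the semi-regular quantum group $\QG$, is not
the distribution of any Fock space quantum L\'evy process.
\end{tw}

\begin{proof}
Take the minimal process. Let $0<z<1$, and let $\alpha$ be the partition of
$[0,1]$ into cells of length $h$, where $1/h\in\mathbb N$. By Lemma
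\ref{chain}, $(zT_h+(1-z)T_h^0)(f)\le B_hf$ for $f\ge0$, where
\[
B_hf(n)=e^{-hq_n}f(n)+z\sum_{m=1}^nc_m(h)\bar f_m .
\]
By \eqref{iter}, positivity and induction,
\begin{equation}\label{dominate}
X_1^*(z^{N_\alpha}\ot I)X_1=\big(zT_h+(1-z)T_h^0\big)^{1/h}(I)\le B_h^{1/h}1 .
\end{equation}

Consider the following Markov chain on $\mathbb N_0$, with time step $h$. From
the state $n$ it \emph{rests} with probability $e^{-hq_n}$. For $1\le m\le n$
and $k\ge0$, it makes a \emph{move} to $m+k$ with probability
$c_m(h)\frac34\,4^{-k}$. Then $B_h^{1/h}1(n)=\mathbb E_n[z^A]$, where $A$ is
the number of moves up to time $1$. If $\tau_k$ is the time of the $k$th move,
then $\mathbb E_n[e^{-\tau_k}]=J_h^k1(n)$, where
\[
J_hf(n)=\frac{e^{-h}}{1-e^{-h(1+q_n)}}\sum_{m=1}^nc_m(h)\bar f_m .
\]
By induction and dominated convergence, $J_h^k1\to J_0^k1$ pointwise as
$h\to0$, where
\[
J_0f(n)=\sum_{m=1}^n\frac{q_m-q_{m-1}}{1+q_n}\,\bar f_m .
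\]

For $n\ge1$ put $\theta_n=(1+q_{n-1})/q_n$, a summable sequence. Let
\[
w(n)=4\sum_{k\ge n}\theta_k,\qquad g(n)=\max\{1-w(n),0\},\qquad g(0)=0 .
\]
Since $w$ decreases,
$\bar w_n\le\frac34w(n)+\frac14w(n+1)=w(n)-\theta_n$. Keeping only the term
$m=n$ in $J_0g(n)$, we obtain
\[
J_0g(n)\ge(1-\theta_n)\bar g_n\ge\bar g_n-\theta_n
\ge1-\bar w_n-\theta_n\ge1-w(n).
\]
Thus $J_0g\ge g$, and so $J_0^k1\ge g$ for all $k$.

Fix $n$ with $d:=g(n)-e^{-1}>0$. As
$\mathbb P_n(\tau_k\le1)\ge\mathbb E_n[e^{-\tau_k}]-e^{-1}$, we have
$\liminf_{h\to0}\mathbb P_n(A\ge k)\ge d$ for every $k$. Hence
$\limsup_{h\to0}\mathbb E_n[z^A]\le1-d$. Let $\xi$ be a unit vector supported
in $\{\ell=n\}$. By \eqref{dominate},
\[
\inf_\alpha\big\la X_1\xi,(z^{N_\alpha}\ot I)X_1\xi\big\ra\le1-d
\qquad\text{for all }z\in(0,1).
\]
If all vectors of $E_1$ were finite, the left side would equal
$\la X_1\xi,(z^{N_1}\ot I)X_1\xi\ra$, which tends to $1$ as $z\to1$. So
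condition (iii) of Proposition \ref{criterion} fails.
\end{proof}

\begin{rem}
The $\omega_m$ are idempotent states, and so are invariant under the unitary
antipode (\cite{SaS}). The counterexample is therefore symmetric in the sense
of \cite{SkV}, and $\lambda_t\in L^1(\QG)$ for $t>0$.
\end{rem}

\begin{rem}\label{notnec}
Regularity is not necessary for reconstruction. Let $H=SL_3(\mathbb R)$ and
$G=H\times H$, with $G_1$ the diagonal. Let $G_2$ be the product of the lower
unipotent and the upper triangular subgroups of $H$. Then $G_1G_2$ is open,
conull and proper, so $\QG$ is not regular. Here $\Cu(\QG)=C_0(H)\rtimes H$,
for the action by conjugation.

Suppose that states converge weak$^*$ to $\epsilon$. Their GNS vectors are
almost $H$-invariant, so by property (T) they are close in norm to invariant
vectors. The spectral measure of an invariant vector is a finite
conjugation-invariant measure on $H$. By Poincar\'e recurrence it is carried by
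the diagonal subgroup and by each of its conjugates, hence by the identity. So
invariant vectors define multiples of $\epsilon$, and the states converge in
norm. Thus every continuous convolution semigroup of states on this $\QG$ is
Markov-regular, and \cite{LS2} applies.
\end{rem}

\subsection*{Unital $C^*$-bialgebras}

An Arveson system is a measurable product system of separable Hilbert spaces.
It is \emph{spatial} if it has a unit, and of \emph{type I} if it is isomorphic
to a Fock system (\cite{Arv}). Spatial systems not of type I exist (\cite{Pow},
\cite{Lie}). Product systems of $C^*$-algebras are studied in \cite{FlK}; below
the algebras $\K(E_t)$ are assembled into a single bialgebra.

\begin{tw}\label{universal}
Let $E$ be an Arveson system with a normalised unit $\Omega$. There is a
separable unital $C^*$-bialgebra, of type I as a $C^*$-algebra, with a
continuous convolution semigroup of states whose minimal process is over
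$(E,\Omega)$. If $E$ is not of type I, this semigroup is not the distribution
of a Fock space quantum L\'evy process.
\end{tw}

\begin{proof}
The maps $\vartheta_t(x)=I_{E_t}\ot x$ form an $E_0$-semigroup on $B(\cH)$
(\cite{Arv}). In particular $\vartheta_t(x)$ is strongly continuous in $t$. The
projection of $\cH$ onto $E_t$ is $P_t=\vartheta_t(|\Omega\ra\la\Omega|)$.
Define $V_{s,t}:\cH\ot\cH\to\cH$ by
\[
V_{s,t}(x\ot y)=\vartheta_s\big(|P_ty\ra\la\Omega|\big)x .
\]
This is the identification $E_s\ot E_t=E_{s+t}$, extended by zero. It is a
partial isometry with initial projection $P_s\ot P_t$ and final projection
$P_{s+t}$, and it is strongly continuous in $(s,t)$. So is its adjoint, being
weakly continuous with $\|V_{s,t}^*\zeta\|=\|P_{s+t}\zeta\|$.

The function $P$ is a multiplier of $C_0(\mathbb R_+;\K(\cH))$. Let
\[
\B_0=\big\{a\in C_0(\mathbb R_+;\K(\cH)):\
a(t)=P_ta(t)P_t\text{ for all }t\big\}
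\]
be the corner it defines, a separable type I algebra. Then $\B_0\ot\B_0$ is the
corner of $C_0(\mathbb R_+^2;\K(\cH\ot\cH))$ defined by $P\ot P$. For
$a\in\B_0$ put
\[
\Delta(a)(s,t)=V_{s,t}^*\,a(s+t)\,V_{s,t}.
\]
This function is norm continuous, because $a$ takes compact values. It vanishes
at infinity, because addition on $\mathbb R_+$ is proper. So
$\Delta:\B_0\to\B_0\ot\B_0$ is a $^*$-homomorphism.

The representations $j_t(a)=a(t)|_{E_t}$ have range $\K(E_t)$ and satisfy
$(j_s\ot j_t)\Delta=j_{s+t}$. Their tensor products separate the points of the
tensor powers of $\B_0$. Hence $\Delta$ is coassociative, with counit $j_0$.
Let $\B$ be the unitisation of $\B_0$, and extend $\Delta$ and $j_t$ unitally.
Then $j$ is a quantum L\'evy process on the unital $C^*$-bialgebra $\B$, since
$\la\Omega,a(t)\Omega\ra$ is continuous in $t$. As $j_t(\B)\Omega=E_t$, the
isometries of Lemma \ref{minimal}(b) are surjective, and $j$ is the minimal
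process.

If the distribution has a Fock space realisation, then Proposition
\ref{criterion} gives a unit-preserving isomorphism of $E$ with a Fock system.
It extends to a unitary $\cH\to\F$, so it is measurable, and $E$ is of type I.
\end{proof}

\section{Towards a characterisation}

Proposition \ref{criterion} is an exact test for a single semigroup. We have
not found an intrinsic description of the quantum groups on which every
semigroup passes it. That class contains the regular ones (Theorem \ref{main}),
is strictly larger (Remark \ref{notnec}), and does not contain all the
semi-regular ones (Theorem \ref{counter}). Also, Theorem \ref{qsde} passes from
a cocycle to its generator. We do not characterise the densely defined
structure maps which arise in this way.

\end{document}
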